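\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\scrX}{\mathscr X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Classifying Symplectic Hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D35; 53D40; 37J46; 55P91}
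\keywords{Symplectic hyperboloids, tentacular Hamiltonians, unbounded domains, equivariant Morse theory}

\begin{abstract}
This paper studies the open domains $\{Q<1\}\subseteq\R^{2n}$, with $Q$ a non-degenerate quadratic form, up to arbitrary symplectomorphisms. We classify all of them in dimensions up to six. In every dimension we classify the tentacular ones and the generic ones, and we determine which of the domains are symplectomorphic to $\R^{2n}$. Unlike for ellipsoids, the answer differs from the linear classification. For instance, the domains $\{|z|^2-\theta|w_1|^2-(1-\theta)|w_2|^2<1\}$, $0<\theta\le\frac12$, are pairwise distinct for rational $\theta$, and all symplectomorphic for irrational $\theta$.
\end{abstract}
\maketitle

\section{Introduction}

To a non-degenerate quadratic form $Q$ on the standard symplectic space $\R^{2n}$ we associate the open set
\[
W_Q:=\{x\in\R^{2n}\ |\ Q(x)<1\}.
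\]
For positive definite $Q$ this is an ellipsoid. One of the first applications of symplectic homology, due to Floer, Hofer and Wysocki \cite{FHW}, is that symplectomorphic open ellipsoids are linearly symplectomorphic. For indefinite $Q$ the set $W_Q$ is called a \emph{symplectic hyperboloid}. The name was introduced by Pasquotto, Vandervorst and Wi\'sniewska \cite{PVW}, who constructed Rabinowitz Floer homology for the non-compact level sets of \emph{strongly tentacular} Hamiltonians and proposed the classification of symplectic hyperboloids as a goal of the theory.

Two computations in this direction are available. Fauck, Merry and Wi\'sniewska \cite{FMW} determined the Rabinowitz Floer homology of tentacular hyperboloids; the groups depend only on the signature of $Q$. Cieliebak, Eliashberg and Polterovich \cite{CEP} computed the filtered symplectic homology of certain hyperboloids with a round elliptic part, and deduced a non-squeezing theorem for a restricted group of ambient Hamiltonian diffeomorphisms. The classification problem presents further difficulties. Every hyperboloid is star-shaped and contains arbitrarily large balls, so topology, volume and capacities carry no information. Moreover, a symplectomorphism between open hyperboloids need not extend to the boundary, and is subject to no condition at infinity.

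The goal of this paper is to solve the problem for all tentacular hyperboloids, for generic hyperboloids, and for all hyperboloids of dimension at most six. We start from the linear classification, in the form given by H\"ormander \cite{Hor}. Up to a linear symplectic change of coordinates, $Q$ is the direct sum of a \emph{hyperbolic} form $\langle p,Aq\rangle$, where the eigenvalues of $A$ have positive real part, and of blocks
\begin{equation}\label{block}
Q_{m,\mu,\gamma}=\gamma\Big(\mu\sum_{j=1}^m(q_jq_{m+1-j}+p_jp_{m+1-j})-\sum_{j=2}^mq_jq_{m+2-j}-\sum_{j=1}^{m-1}p_jp_{m-j}\Big)
\end{equation}
on $\R^{2m}$, with $\mu>0$ and $\gamma=\pm1$. These blocks are unique up to order.

\begin{definition}\label{def:freq}
The \emph{positive frequencies} $\alpha=(\alpha_1,\dots,\alpha_k)$ of $Q$ are the numbers $\mu$ of the blocks with $\gamma=(-1)^{m-1}$. The \emph{negative frequencies} $\beta=(\beta_1,\dots,\beta_l)$ are the numbers $\mu$ of the blocks with $\gamma=-1$. Both are unordered lists of positive numbers, counted with multiplicity. We call $Q$ \emph{non-resonant} if $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_l$ are linearly independent over $\mathbb Q$. We set
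\[
\cT_\alpha:=\bigcup_{i=1}^k\alpha_i^{-1}\N,\qquad \nu_\beta(t):=\sum_{j=1}^l\big(2\lceil t\beta_j\rceil-1\big),\qquad \N=\{1,2,\dots\}.
\]
\end{definition}

\begin{remark}
A block of even size contributes to both lists or to neither. Almost every form is non-resonant: outside an algebraic hypersurface the Hamiltonian vector field has simple eigenvalues, and there the frequencies are locally analytic and vary independently.
\end{remark}

We write $W(\alpha;\beta)\subseteq\R^{2n}$ for the domain associated to the form
\begin{equation}\label{normal}
\sum_{i=1}^k\alpha_i|z_i|^2-\sum_{j=1}^l\beta_j|w_j|^2+\sum_{j=1}^{n-k-l}(p_j^2-q_j^2)
\end{equation}
on $\C^k\times\C^l\times\R^{2(n-k-l)}$. The symbol $\cong$ between domains means ``symplectomorphic'', and the data of a second form $Q'$ on $\R^{2n}$ carry a prime. Our first result holds without any restriction.

\begin{theorem}\label{thm:general}
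Let $Q$ and $Q'$ be non-degenerate quadratic forms on $\R^{2n}$.
\begin{enumerate}
\item $W_Q\cong W(\alpha;\beta)$.
\item If $W_Q\cong W_{Q'}$, then $\alpha=\alpha'$, and $\nu_\beta=\nu_{\beta'}$ on $\cT_\alpha$.
\item $W_Q\cong\R^{2n}$ if and only if $k=0$.
\end{enumerate}
\end{theorem}

It remains to compare forms with the same non-empty list $\alpha$. If $k=1$, let $[\beta]$ be the list of the classes $\beta_j/\alpha_1\in\R/\Z$, from which as many pairs $\{x,-x\}$ with $x$ irrational as possible have been deleted. The main result of the paper is the following:

\begin{theorem}\label{thm:main}
Suppose that $Q$ and $Q'$ have the same positive frequencies, and that $k\ge1$.
\begin{enumerate}
\item[(a)] Assume that $l=0$, or that $k\ge n-1$, or that $k\ge2$ and both forms are non-resonant. Then $W_Q\cong W_{Q'}$ if and only if $\beta=\beta'$.
\item[(b)] Assume that $k=1$. Then $W_Q\cong W_{Q'}$ if
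\[
\sum_j\beta_j=\sum_j\beta_j'\qquad\text{and}\qquad[\beta]=[\beta'].
\]
The converse holds provided that $[\beta]$ does not contain two disjoint pairs $\{x,-x\}$, $\{y,-y\}$ with $x$ and $y$ of the same finite order $r\ge3$. This proviso is automatic if $n\le4$, or if $Q$ is non-resonant.
\end{enumerate}
\end{theorem}

For $n\le3$ we always have $k\le1$ or $k\ge n-1$. Hence:

\begin{corollary}
Theorems \ref{thm:general} and \ref{thm:main} classify all symplectic hyperboloids of dimension at most six, and all non-resonant symplectic hyperboloids of any dimension.
\end{corollary}

We call $W_Q$ \emph{tentacular} if $Q-1$ is a tentacular Hamiltonian in the sense of \cite{PVW}. Of the axioms in that paper we only need the first, which is recalled in Section \ref{sec:class}. For this class we obtain the counterpart of the theorem of Floer, Hofer and Wysocki.

\begin{corollary}\label{cor:tent}
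The form defining a tentacular hyperboloid is the direct sum of a positive definite form and a hyperbolic form. Two tentacular hyperboloids in $\R^{2n}$ are symplectomorphic if and only if their positive definite summands are related by a linear symplectic isomorphism.
\end{corollary}

\begin{example}
In $\R^6$ consider $W(1;\theta,1-\theta)$ for $0<\theta\le\frac12$. All irrational $\theta$ give one and the same symplectic manifold. The rational $\theta$ give manifolds which differ from it and from each other. The values $\theta=\frac15$ and $\theta=\frac25$ have the same function $\nu_\beta$ on $\N$. They are separated by a congruence of the kind that appears in the homotopy classification of lens spaces.
\end{example}

\begin{example}
In $\R^4$, neither of the hypersurfaces $\{Q_{2,\mu,\pm1}=1\}$ carries a closed characteristic. For $\gamma=1$ the hyperboloid is symplectomorphic to $\R^4$. For $\gamma=-1$ it determines $\mu$, and it is symplectomorphic to $W(\mu;\mu)$, whose boundary does carry a closed characteristic. Thus the closed characteristics on the boundary neither determine a hyperboloid nor are determined by it.
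\end{example}

Theorem \ref{thm:main} leaves some resonant cases in dimension at least eight undecided. We do not know, for instance, whether $W(1,1;2,2)\cong W(1,1;1,3)$ in $\R^8$.

For bounded domains, the extent to which the interior determines the boundary is studied in \cite{EH,CFHW,Hut}. If $l=0$, $k=n-1$ and the $\alpha_i$ are equal, then Proposition \ref{prop:normal} identifies $W_Q$ with the camel space, whose rigidity goes back to \cite{EG,MT}; walls of higher codimension appear in \cite{Bus,Ops}. Our invariance argument follows the scheme of \cite{FHW} and of its finite-dimensional version \cite{Tra}, but retains an $S^1$-equivariant homotopy type instead of homology groups. Cyclic symmetry of finite-dimensional models was used, for a different purpose, in \cite{FSZ}. The symplectomorphisms in Theorem \ref{thm:main}(b) rely on a move of the type introduced by Chekanov \cite{Che} for Lagrangian tori, and on a variant of Sikorav's commutator trick from Hofer geometry, cf.\ \cite[Sec.~5.6]{HZ}.

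The paper is organized as follows. Section \ref{sec:setting} fixes the conventions. In Sections \ref{sec:normal} and \ref{sec:nonlinear} we construct symplectomorphisms: first from an arbitrary hyperboloid to its normal form, then between different normal forms. In Section \ref{sec:homotopy} we define and compute the equivariant homotopy type. Its invariance, and with it Theorem \ref{thm:general}, is proved in Section \ref{sec:inv}. Finally, Section \ref{sec:class} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:tent}.

\section{Setting and definitions}\label{sec:setting}

We identify $\R^{2n}$ with $\C^n$ by $(q,p)\mapsto q+ip$. A constant factor in the symplectic form does not affect the notion of symplectomorphism, and we choose
\[
\omega=\frac1\pi\sum_jdq_j\wedge dp_j,\qquad \iota_{X_H}\omega=-dH,\qquad\text{so that}\qquad X_H=\pi i\nabla H.
\]
On $\C$ we then have $\omega=d|z|^2\wedge d\vartheta$, where $\vartheta=\frac1{2\pi}\arg z\in\R/\Z$, and the flow of $|z|^2$ has period one. Hamiltonian isotopies start at the identity, and are compactly supported only when we say so.

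For a closed set $C\subseteq\C^{n_0}$, with $n_0\le n$, we put
\[
\Omega(C):=\C^n\setminus(C\times\R^{n-n_0}).
\]
Replacing $\R^{n-n_0}$ by another Lagrangian subspace of $\C^{n-n_0}$, or $C$ by its image under a symplectomorphism of $\C^{n_0}$, yields a symplectomorphic domain.

We will use the \emph{extension after restriction principle} of Ekeland and Hofer \cite{EkH}: if $W\subseteq\R^{2n}$ is open and star-shaped, $\varphi\colon W\to\R^{2n}$ is a symplectic embedding and $K\subseteq W$ is compact, then $\varphi|_K$ extends to the time-one map of a compactly supported Hamiltonian isotopy of $\R^{2n}$.

Let $S^1=\R/\Z$, and let $\Z_r\subseteq S^1$ be the subgroup of order $r$. We write $L_\ell$ for $\C$ with the $S^1$-action of weight $\ell$, regarded as a real representation, so that $L_\ell$ and $L_{-\ell}$ are isomorphic. The one-point compactification of a representation $V$ is denoted by $S^V$, and $Y_+$ is the space $Y$ with a disjoint base point.

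\section{Normal forms}\label{sec:normal}

The aim of this section is to prove the first part of Theorem \ref{thm:general}. The symplectomorphisms are obtained as infinite compositions, in the spirit of the monotone union theorem of Brown \cite{Bro}.

\begin{definition}
Let $U\subseteq U'\subseteq\R^{2n}$ be open. We say that $U'$ \emph{compresses into} $U$ if for all compact sets $K\subseteq U$ and $K'\subseteq U'$ there is a Hamiltonian isotopy $\{\phi_s\}_{s\in[0,1]}$ of $\R^{2n}$ such that
\[
\phi_s(K)\subseteq U\quad\text{and}\quad\phi_s(K')\subseteq U'\quad\text{for all }s,\qquad\phi_1(K')\subseteq U.
\]
\end{definition}

\begin{lemma}\label{lem:compress}
If $U'$ compresses into $U$, then $U\cong U'$.
\end{lemma}

\begin{proof}
Let $K\subseteq U$ and $K'\subseteq U'$ be compact, and choose $\phi_s$ for the sets $K$ and $K\cup K'$. By cutting off the Hamiltonian we find a symplectomorphism $\phi'$ with compact support in $U'$ which equals $\phi_1$ on $K\cup K'$, and a symplectomorphism $\phi''$ with compact support in $U$ which equals $\phi_1$ on $K$. Then $\psi:=(\phi')^{-1}\phi''$ is a symplectomorphism of $U'$ with
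\begin{equation}\label{engulf}
\psi|_K=\id,\qquad K'\subseteq\psi(U).
\end{equation}

Let $K_j$ and $K_j'$ be exhaustions of $U$ and $U'$ by compact sets. Put $\Psi_0=\id$ and $A_0=\emptyset$. Given a symplectomorphism $\Psi_j$ of $U'$ and a compact set $A_j\subseteq U$, apply \eqref{engulf} to $A_j$ and $\Psi_j^{-1}(K_j')$, and set
\[
\Psi_{j+1}:=\Psi_j\psi,\qquad A_{j+1}:=A_j\cup K_j\cup\Psi_{j+1}^{-1}(K_j')\subseteq U.
\]
Then $\Psi_{j+1}=\Psi_j$ on $A_j$, and $K_j'\subseteq\Psi_{j+1}(A_{j+1})$. The sequence $\Psi_j$ is therefore eventually constant on every compact subset of $U$, and its limit is a symplectomorphism of $U$ onto $U'$.
\end{proof}

\begin{lemma}\label{lem:flow}
\hfill
\begin{enumerate}
\item Let the open sets $U\subseteq U'$ be positively invariant under a complete Hamiltonian flow $\phi^s$. If every positive orbit in $U'$ meets $U$, then $U'$ compresses into $U$.
\item Let $\phi^s$ be a linear Hamiltonian flow along which $Q$ is non-increasing, and let $Q_\infty:=\lim_{s\to\infty}Q\circ\phi^s$, with values in $[-\infty,\infty)$. Then $W_Q\cong\{Q_\infty<1\}$.
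\item Let $C'\subseteq C\subseteq\C^{n_0}$ be closed. If $\C^{n_0}\setminus C'$ compresses into $\C^{n_0}\setminus C$, then $\Omega(C)\cong\Omega(C')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the open sets $\phi^{-s}(U)$ increase with $s$ and cover $U'$, so one of them contains $K'$. For (2), apply (1) and Lemma \ref{lem:compress} to $U=W_Q$ and $U'=\bigcup_s\phi^{-s}(W_Q)=\{Q_\infty<1\}$. For (3), let $K\subseteq\Omega(C)$ and $K'\subseteq\Omega(C')$ be compact. Intersect them with $\C^{n_0}\times\R^{n-n_0}$, project to $\C^{n_0}$, and choose $\phi_s$ for the two projections. The isotopy $\phi_s\times\id$ shows that $\Omega(C')$ compresses into $\Omega(C)$.
\end{proof}

\begin{proposition}\label{prop:normal}
For every non-degenerate $Q$ we have $W_Q\cong W(\alpha;\beta)\cong\Omega(C(\alpha;\beta))$, where
\[
C(\alpha;\beta):=\Big\{(z,w)\in\C^k\times\C^l\ \Big|\ \sum_i\alpha_i|z_i|^2-\sum_j\beta_j|w_j|^2\ge1\Big\}.
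\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Hyperbolic summands.} Let $Q=Q_0\oplus Q_h$ with $Q_h=\langle p,Aq\rangle$ hyperbolic. By Lyapunov's theorem there are positive definite symmetric matrices $S,S'$ for which $SA+A^TS$ and $AS'+S'A^T$ are positive definite. Along the Hamiltonian flow $\dot q=-S'p$, $\dot p=-Sq$, the derivative of $Q_h$ is the negative definite form $-\langle Sq,Aq\rangle-\langle p,AS'p\rangle$. This flow has real non-zero eigenvalues, so its stable subspace $\Lambda$ is Lagrangian. The function $Q_h$ tends to $0$ along the orbits in $\Lambda$, and to $-\infty$ along all others. By Lemma \ref{lem:flow}(2),
\begin{equation}\label{hyp}
W_{Q_0\oplus Q_h}\cong\Omega(\{Q_0\ge1\}).
\end{equation}
In particular only the dimension of a hyperbolic summand matters. Since $p^2-q^2$ is linearly equivalent to $2pq$, we also get $W(\alpha;\beta)\cong\Omega(C(\alpha;\beta))$.

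\textbf{Step 2: Blocks of size $m\ge2$.} Let $Q=Q_0\oplus Q_{m,\mu,\gamma}$. Consider the linear flow
\[
\dot q_1=-\gamma q_{m-1},\qquad\dot q_2=\gamma q_m,\qquad\dot p_{m-1}=\gamma p_1,\qquad\dot p_m=-\gamma p_2,
\]
with all other coordinates constant. It is generated by a multiple of $p_2q_m-p_1q_{m-1}$. It preserves the first sum in \eqref{block}, and differentiating the other two gives
\[
\dot Q=-2(q_m^2+p_1^2).
\]

If $m\ge3$, then $q_m$ and $p_1$ are constant. If $m=2$ and $\gamma=1$, they are multiplied by $e^s$. In both cases $Q_\infty=Q$ on $\{q_m=p_1=0\}$ and $Q_\infty=-\infty$ elsewhere. On this subspace $Q_{m,\mu,\gamma}$ does not depend on $(q_1,p_m)$, and equals $Q_{m-2,\mu,\gamma}$ in the variables with indices $2,\dots,m-1$. The $(q_1,p_m)$-plane is Lagrangian in the space with coordinates $q_1,p_1,q_m,p_m$. Lemma \ref{lem:flow}(2) and \eqref{hyp} therefore allow us to replace the block by the sum of $Q_{m-2,\mu,\gamma}$ and a hyperbolic form on $\R^4$. (For $m=2$ the first summand is absent.)

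If $m=2$ and $\gamma=-1$, then $q_2$ and $p_1$ are multiplied by $e^{-s}$. The block converges to $-2\mu(q_1q_2+p_1p_2)$, which a unitary change of coordinates turns into $\mu|z|^2-\mu|w|^2$. By Lemma \ref{lem:flow}(2) we may replace the block by this form.

Since $Q_{1,\mu,\gamma}=\gamma\mu|z|^2$, repeating these replacements leads to the form \eqref{normal}, with the frequencies of Definition \ref{def:freq}.
\end{proof}

\section{Equivalences between normal forms}\label{sec:nonlinear}

In this section $k=1$ and $\alpha_1=1$. We work in $\C\times\C^l$, with $Q=|z|^2-\sum_j\beta_j|w_j|^2$, and describe operations on $\beta$ which preserve $W(1;\beta)\cong\Omega(C(1;\beta))$. The first one exchanges two coordinates in a reduced space, as in \cite{Che}.

\begin{lemma}\label{lem:swap}
For $i\ne j$ there is a symplectomorphism $S_{ij}$ of $\C\times\C^l$ which, on the set $\{|z|^2-|w_i|^2\ge1\}$, exchanges $w_iz/|z|$ with $w_j$ and preserves $|z|^2-|w_i|^2$, $z/|z|$ and the remaining coordinates. If $\beta_i>1$, then replacing $(\beta_i,\beta_j)$ by $(\beta_i-1,\beta_j+1)$ does not change $W(1;\beta)$ up to symplectomorphism.
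\end{lemma}

\begin{proof}
Where $I:=|z|^2-|w_i|^2$ is positive, we can use the symplectic coordinates $I$, $\vartheta=\frac1{2\pi}\arg z$ and $\tilde w_i=w_iz/|z|$ in place of $z$ and $w_i$. Let $\kappa$ be a smooth function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The Hamiltonian $\frac14\kappa(I)|\tilde w_i-w_j|^2$ is smooth on $\C\times\C^l$. Its flow preserves $I$ and $|w_i|^2+|w_j|^2$, so it is complete, and its time-one map is the required $S_{ij}$.

For $\beta_i>1$, the set $C(1;\beta)$ is given by $I\ge1+(\beta_i-1)|w_i|^2+\beta_j|w_j|^2+\cdots$, so it lies in $\{I\ge1\}$. Its image under $S_{ij}$ is given by $|z|^2\ge1+(\beta_j+1)|w_i|^2+(\beta_i-1)|w_j|^2+\cdots$.
\end{proof}

For the second operation we need loops of area preserving maps whose Hamiltonians are very large on a given set, and yet uniformly bounded from below.

\begin{lemma}\label{lem:loops}
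For every compact set $D\subseteq\R^2$ there is a constant $B>0$ with the following property. For every $m\in\N$ there is a smooth family of Hamiltonian diffeomorphisms $g^s_\chi$ of $\R^2$, $s\in[0,m]$, $\chi\in\R/\Z$, with $g^0_\chi=\id$, such that the loops $\chi\mapsto g^s_\chi$ are generated by Hamiltonians $h^s_\chi$ with
\[
h^s_\chi\ge-B\quad\text{on }\R^2,\qquad h^m_\chi\circ g^m_\chi\ge m-B\quad\text{on }D.
\]
For fixed $m$, all $g^s_\chi$ and $h^s_\chi$ are supported in one compact set.
\end{lemma}

\begin{proof}
Choose a smooth $F_0\colon\R^2\to[0,1]$, equal to $1$ on $D$ and supported in a square $(-R,R)^2$. Take the linear function of $p$ that generates $2R\,\partial_q$, and cut it off outside the rectangle $[-R,(2m+1)R]\times[-R,R]$, keeping the support in $\{|p|\le2R\}$. Reparametrize its time-one flow as a path $\sigma_\chi$, $\chi\in[0,1]$, which is constant near both ends. The Hamiltonian of this path is bounded by a constant $B_0$ independent of $m$, and the functions $F_j:=F_0\circ\sigma_1^{-j}$, $0\le j\le m$, have disjoint supports. Put
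\[
F:=\sum_{j=0}^{m-1}\Big(1-\frac jm\Big)F_j,\qquad F':=F-F\circ\sigma_1^{-1}=F_0-\frac1m\sum_{j=1}^mF_j.
\]
The flows of linear combinations of the $F_j$ commute. Hence the commutator $c^s_\chi:=\sigma_\chi\phi_F^s\sigma_\chi^{-1}\phi_F^{-s}$ equals $\id$ for $\chi$ near $0$, and $\phi_{F'}^{-s}$ for $\chi$ near $1$. It follows that
\[
g^s_\chi:=c^s_\chi\circ\phi_{F'}^{s\chi}
\]
is a smooth loop in $\chi$, constant for $s=0$. The path $\chi\mapsto c^s_\chi$ is the product of $\sigma_\chi$ and of a fixed conjugate of $\sigma_\chi^{-1}$, so its Hamiltonian is bounded by $2B_0$. The composition rule for Hamiltonians now gives $|h^s_\chi\circ g^s_\chi-sF'|\le2B_0$. Since $sF'\ge-1$ everywhere and $F'=1$ on $D$, we can take $B=2B_0+1$.
\end{proof}

\begin{proposition}\label{prop:pair}
Suppose that $\beta_1=\theta$ is irrational and that $b:=\beta_1+\beta_2$ is an integer. Then
\[
W(1;\beta)\cong W(1;\theta',b-\theta',\beta_3,\dots,\beta_l)
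\]
for every irrational $\theta'\in(0,b)$. If $l\ge3$, then also $W(1;\beta)\cong W(1;\beta_3+b,\beta_4,\dots,\beta_l)$.
\end{proposition}

\begin{proof}
Define
\[
J=(J_1,J_2):=\big(|z|^2-b|w_2|^2,\ |w_1|^2-|w_2|^2\big),\qquad\zeta:=z^bw_1w_2.
\]
Then $Q=J_1-\theta J_2-\sum_{j\ge3}\beta_j|w_j|^2$, and $\zeta$ is invariant under the torus action generated by $J$. Consider the closed sets
\[
Z:=\{\zeta\in[0,\infty)\},\qquad C_0:=\{Q\ge1\},\qquad C_1:=C_0\cap Z,\qquad C_2:=C_1\cap\{J_2=0\}.
\]

\textbf{Step 1: The complement of $C_1$ compresses into the complement of $C_0$.} Let $K$ and $K'$ be compact sets disjoint from $C_0$ and $C_1$, respectively. Choose $\eta>0$ such that $Q<1-\eta$ on $K\cup(K'\cap Z)$. Then the compact set $K'':=K'\cap\{Q\ge1-\eta\}$ is disjoint from $Z$. Our isotopy will only involve the variables $(z,w_1,w_2)\in\C^3$.

On $\C^3\setminus Z$ we use the coordinates $J$, $y:=|w_2|^2$,
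\[
\vartheta:=\tfrac1{2\pi}(\arg z,\arg w_1)\in\mathbb T^2=\R^2/\Z^2,\qquad\psi:=\tfrac1{2\pi}\arg\zeta\in(0,1).
\]
Here $J$ ranges over $\R^2$, the only constraint is $y>\max(0,-J_1/b,-J_2)$, and $\omega=dJ\wedge d\vartheta+dy\wedge d\psi$. Choose a smooth function $y_0(J)\ge\max(0,-J_1/b,-J_2)$ with $y>y_0(J)$ on $K''$. Replacing $y$ by $y-y_0(J)$ and $\vartheta$ by $\vartheta+\psi\nabla y_0(J)$ preserves the expression for $\omega$. As the half-strip $(0,\infty)\times(0,1)$ is symplectomorphic to $\R^2$, we have identified an open subset of $\C^3\setminus Z$ with
\[
M:=\R^2\times\mathbb T^2\times\R^2\ni(J,\vartheta,u),\qquad\omega=dJ\wedge d\vartheta+\omega_{\R^2}.
\]
The projection of $K''$ to $\C^3$ lies in $\R^2\times\mathbb T^2\times D$ for some compact $D$. Let $B$ be the constant of Lemma \ref{lem:loops}. Since $\theta$ is irrational, there is $e=(e_1,e_2)\in\Z^2$ with
\[
0<\delta:=e_1-\theta e_2<\eta/B.
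\]
For $m\in\N$ and $s\in[0,m]$ define a diffeomorphism of $M$ by
\[
\Phi_s(J,\vartheta,u):=\big(J-h^s_\chi(g^s_\chi(u))\,e,\ \vartheta,\ g^s_\chi(u)\big),\qquad\chi:=e\cdot\vartheta.
\]
The pull-back of $\omega_{\R^2}$ is $\omega_{\R^2}+d(h^s_\chi\circ g^s_\chi)\wedge d\chi$, and that of $dJ\wedge d\vartheta$ is $dJ\wedge d\vartheta-d(h^s_\chi\circ g^s_\chi)\wedge d\chi$. So $\Phi_s$ is symplectic, and $\Phi_0=\id$. The isotopy is supported in $\R^2\times\mathbb T^2\times D'$ with $D'$ compact. This set is closed in $\C^3$, because $J$ is continuous on $\C^3$ and proper on this set. Therefore $\Phi_s$ extends by the identity to a symplectic, hence Hamiltonian, isotopy of $\C^3$, and then of $\C\times\C^l$. It fixes $Z$ pointwise, so it preserves the complement of $C_1$. Moreover,
\[
Q\circ\Phi_s\le Q+\delta B<Q+\eta\quad\text{everywhere},\qquad Q\circ\Phi_m\le Q-\delta(m-B)\quad\text{on }K''.
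\]
By the first inequality, $K$ and $K'\setminus K''$ stay in $\{Q<1\}$ for all $s$. By the second, $\Phi_m(K'')\subseteq\{Q<1\}$ if $m$ is large.

\textbf{Step 2: The complement of $C_2$ compresses into the complement of $C_1$.} The Hamiltonian
\[
G:=\frac{\operatorname{Im}\zeta}{(1+|z|^2+|w_1|^2+|w_2|^2)^{b+1}}
\]
has bounded gradient, so its flow is complete. The flow preserves $J$, $Q$ and the set $\{\operatorname{Im}\zeta=0\}$. On this set $X_G$ is a positive multiple of $i\nabla\operatorname{Im}\zeta=-\nabla\operatorname{Re}\zeta$. Hence $C_1$ and $C_2$ are negatively invariant, and their complements are positively invariant.

Suppose that a positive orbit stays in $C_1\setminus C_2$. Along it $\zeta$ is non-negative and non-increasing. Since $|\zeta|^2=(J_1+by)^b(J_2+y)y$, the orbit has compact closure. On the closure, $|z|^2\ge Q\ge1$ and $J_2\ne0$, so $d\zeta\ne0$ there. Thus $\operatorname{Re}\zeta$ decreases at a rate bounded away from zero, which is a contradiction. Lemma \ref{lem:flow}(1) now applies.

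\textbf{Step 3: Conclusion.} By Lemma \ref{lem:flow}(3), $W(1;\beta)\cong\Omega(C_0)\cong\Omega(C_1)\cong\Omega(C_2)$. The first assertion follows, because
\[
C_2=C_2(b,\beta_3,\dots,\beta_l)=\Big\{|w_1|=|w_2|,\ \ z^bw_1w_2\in[0,\infty),\ \ |z|^2\ge1+b|w_2|^2+\sum_{j\ge3}\beta_j|w_j|^2\Big\}
\]
does not depend on $\theta$.

Let $l\ge3$. For $b\ge1$ the set $C_2$ lies in $\{I\ge1\}$, where $I=|z|^2-|w_2|^2$. With $\tilde w_2=w_2z/|z|$, it is given by
\[
|w_1|=|\tilde w_2|,\qquad(z/|z|)^{b-1}w_1\tilde w_2\in[0,\infty),\qquad I\ge1+(b-1)|\tilde w_2|^2+\sum_{j\ge3}\beta_j|w_j|^2.
\]
So $S_{23}$, followed by the transposition of $w_2$ and $w_3$, maps it onto $C_2(b-1,\beta_3+1,\beta_4,\dots,\beta_l)$. After $b$ such steps we arrive at the product of the Lagrangian plane $\{w_2=\bar w_1\}$ with $C(1;\beta_3+b,\beta_4,\dots,\beta_l)$. Proposition \ref{prop:normal} gives the second assertion.
\end{proof}

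\section{An equivariant homotopy type}\label{sec:homotopy}

We now turn to obstructions. In this section we associate an $S^1$-space to a compactly supported Hamiltonian and an action window, and compute it for a family of Hamiltonians which exhausts $W(\alpha;\beta)$.

\subsection{Definition}
Let $E=H^{1/2}(S^1;\C^n)$, with the $S^1$-action by time shift, and write its elements as $v(\tau)=\sum_\ell v_\ell e^{2\pi i\ell\tau}$. For $G\in C_c^\infty(\R^{2n})$ define
\[
\cA_G(v):=\fa(v)+\int_0^1G(v)\,d\tau,\qquad\fa(v):=\sum_\ell\ell|v_\ell|^2.
\]
The first term is the symplectic area of $v$. The functional $\cA_G$ is smooth, and its critical points are the $1$-periodic solutions of $\dot v=-X_G(v)$, cf.\ \cite[Ch.~3, App.~A.3]{HZ}.

We apply the saddle point reduction of Amann and Zehnder \cite{AZ}. For an integer $N\ge\sup\|D^2G\|$, split $E=E_N\oplus E^+\oplus E^-$ according to $|\ell|\le N$, $\ell>N$ and $\ell<-N$. Then $\cA_G$ is uniformly convex in the direction of $E^+$ and uniformly concave in the direction of $E^-$. Consequently
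\[
F_G(v):=\min_{v^+\in E^+}\max_{v^-\in E^-}\cA_G(v+v^++v^-),\qquad v\in E_N,
\]
is attained at a unique saddle point, which depends smoothly on $v$. The function $F_G$ is smooth and $S^1$-invariant. Its critical points correspond to those of $\cA_G$, with the same values and nullities, and its Hessian is the reduction of the Hessian of $\cA_G$.

Fix $0<c_1<c_2$ and define the pointed $S^1$-space
\[
\scrX(G):=\{F_G\le c_2\}/\{F_G\le c_1\}.
\]
When several Hamiltonians are compared, we use the same $N$ for all of them. If $G\le\widetilde G$, then $F_G\le F_{\widetilde G}$, so inclusion induces a map $\scrX(\widetilde G)\to\scrX(G)$. These maps are compatible with composition.

\begin{lemma}\label{lem:deform}
Let $\{G_s\}_{s\in[0,1]}$ be a smooth family supported in a fixed compact set, such that $c_1$ and $c_2$ are regular values of every $\cA_{G_s}$. Then $\scrX(G_0)$ and $\scrX(G_1)$ are equivariantly homeomorphic. If $\partial_sG_s\ge0$, then the map $\scrX(G_1)\to\scrX(G_0)$ induced by inclusion is an equivariant homotopy equivalence.
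\end{lemma}

\begin{proof}
Write $F_s=F_{G_s}$. We first check the Palais--Smale condition at non-zero levels. Suppose that $\nabla F_{s_j}(v_j)\to0$ and $F_{s_j}(v_j)\to c\ne0$, and let $\tilde v_j\in E$ be the corresponding saddle points. Then $\nabla\cA_{G_{s_j}}(\tilde v_j)\to0$. Since $\nabla G_s$ is bounded, the non-constant parts of the $\tilde v_j$ are bounded in $E$. If the mean values tended to infinity along a subsequence, then $G_{s_j}(\tilde v_j)$ and $\nabla G_{s_j}(\tilde v_j)$ would tend to zero in $L^2$. The non-constant parts would then tend to zero in $E$, and so would the actions, contrary to $c\ne0$. Hence $v_j$ is bounded.

It follows that for some $\delta>0$ we have $|\nabla F_s|\ge\delta$ wherever $|F_s-c_1|\le\delta$ or $|F_s-c_2|\le\delta$. Also $|\partial_sF_s|\le\sup|\partial_sG_s|$. The vector field $-\partial_sF_s\,\nabla F_s/|\nabla F_s|^2$, cut off by a function of $F_s$ supported near $c_1$ and $c_2$, is therefore bounded and invariant. It generates an equivariant isotopy $\Theta_s$ of $E_N$ which maps $\{F_0\le c_i\}$ onto $\{F_s\le c_i\}$. This proves the first claim. If $\partial_sG_s\ge0$, then $\{F_s\le c_i\}\subseteq\{F_0\le c_i\}$. So $\Theta_s$ induces a homotopy from the identity of $\scrX(G_0)$ to the homeomorphism $\Theta_1$ followed by the map $\scrX(G_1)\to\scrX(G_0)$.
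\end{proof}

\subsection{Computation for hyperboloids}
Let $Q$ be the form \eqref{normal}. For $\varepsilon>0$ put
\[
Q_\varepsilon:=Q+\varepsilon\sum_i\alpha_i|z_i|^2,\qquad P:=\sum_j|w_j|^4+\sum_jq_j^4,\qquad H_\varepsilon:=Q_\varepsilon+\varepsilon P.
\]
The function $H_\varepsilon$ has compact sublevel sets. Fix a smooth function $\rho$ with $\rho=0$ on $(-\infty,0]$, $\rho''>0$ on $(0,1)$ and $\rho'=1$ on $[1,\infty)$, and define
\[
f_\varepsilon(s):=\rho\Big(\frac{1-s}\varepsilon-1\Big),\qquad G_\varepsilon:=f_\varepsilon\circ H_\varepsilon=\rho\Big(\frac{1-Q}\varepsilon-\sum_i\alpha_i|z_i|^2-P-1\Big).
\]
The functions $G_\varepsilon\ge0$ have compact support in $W(\alpha;\beta)$. As $\varepsilon$ decreases to $0$, they increase to $+\infty$ locally uniformly on $W(\alpha;\beta)$.

\begin{proposition}\label{prop:compute}
Let $c>0$ and $d=d_\alpha(c):=\#\{i\ |\ c\alpha_i\in\N\}$. Choose $0<\eta<c/2$ such that $[c-2\eta,c+2\eta]\cap\cT_\alpha\subseteq\{c\}$, and let $c_1=c-\eta$, $c_2=c+\eta$. For all sufficiently small $\varepsilon$, the numbers $c_1,c_2$ are regular values of $\cA_{G_\varepsilon}$. For such $\varepsilon$ and all large $N$, the space $\scrX(G_\varepsilon)$ is contractible if $d=0$. If $d>0$, it is equivariantly homotopy equivalent to $S^{2d-1}_+\wedge S^V$, where $S^{2d-1}$ is the unit sphere of $\bigoplus_{c\alpha_i\in\N}L_{c\alpha_i}$ and
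\begin{equation}\label{V}
V=\Big(\bigoplus_{i=1}^k\ \bigoplus_{-N\le\ell<c\alpha_i}L_\ell\Big)\oplus\Big(\bigoplus_{j=1}^l\ \bigoplus_{c\beta_j\le\ell\le N}L_\ell\Big)\oplus\big(\R\oplus L_1\oplus\dots\oplus L_N\big)^{n-k-l}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Critical points.} Let $v$ be a critical point with action in $[c_1,c_2]$. Then $H_\varepsilon(v)$ is a constant $s$, and $\dot v=tX_{H_\varepsilon}(v)$ with $t=-f_\varepsilon'(s)\ge0$. By Euler's identity,
\[
\cA_{G_\varepsilon}(v)=ts+f_\varepsilon(s)+\varepsilon t\int_0^1P(v)\,d\tau.
\]
If $t=0$, this vanishes, so $t>0$. Every non-horizontal tangent line to the graph of $f_\varepsilon$ meets the axis in $[1-2\varepsilon,1-\varepsilon]$, which means that
\begin{equation}\label{legendre}
(1-2\varepsilon)t\le ts+f_\varepsilon(s)\le(1-\varepsilon)t.
\end{equation}
For small $\varepsilon$ we conclude that $t\le2c<1/\varepsilon$, and hence that $1-2\varepsilon<s<1-\varepsilon$.

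Write $v=(z,\varepsilon^{-1/2}u)$, where $z$ is the component in $\C^k$. Then
\[
H_\varepsilon(v)=(1+\varepsilon)\sum_i\alpha_i|z_i|^2+\varepsilon^{-1}\widehat H(u),\qquad\widehat H:=\sum_j(|w_j|^4-\beta_j|w_j|^2)+\sum_j(p_j^2-q_j^2+q_j^4),
\]
and the loop $u$ satisfies
\begin{equation}\label{small}
\dot u=tX_{\widehat H}(u),\qquad\widehat H(u)\le\varepsilon,\qquad t\int_0^1P(u)\,d\tau\le\varepsilon c_2.
\end{equation}
We claim that $t$ is bounded away from zero, uniformly in $\varepsilon$. If $z\ne0$, then $(1+\varepsilon)t\in\cT_\alpha$. If $z=0$, then $\widehat H(u)>0$, and $u$ is not constant, because all critical values of $\widehat H$ are non-positive. The claim then follows from the fact that a smooth vector field has no arbitrarily short non-constant periodic orbits in a compact set, here $\{\widehat H\le1\}$.

The derivative $\dot u$ is uniformly bounded. By the last inequality in \eqref{small}, the $w$- and $q$-components of $u$ tend to zero uniformly as $\varepsilon\to0$. By the middle one, so does the $p$-component. Each pair $(q_j,p_j)$ is a periodic solution of a planar system which stays close to a saddle, so it vanishes for small $\varepsilon$. Therefore $\widehat H(u)\le0$, whence $z\ne0$ and $t=c'/(1+\varepsilon)$ for some $c'$ in the finite set $\cT_\alpha\cap(0,4c]$. If the $w_j$-component $u_j$ of $u$ were non-zero, then $t(\beta_j-2|u_j|^2)$ would be an integer. This number is smaller than $c'\beta_j$, and the difference tends to zero with $\varepsilon$, so it is not an integer for small $\varepsilon$. Thus $u=0$, and \eqref{legendre} forces $c'=c$.

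We have shown that for small $\varepsilon$ the critical points with action in $[c_1,c_2]$ are the solutions of $\dot v=tX_{Q_\varepsilon}(v)$ in $\C^d\cap\{Q_\varepsilon=s\}$. Here $t=c/(1+\varepsilon)$, the level $s$ is determined by $-f_\varepsilon'(s)=t$, and $\C^d$ is the space of those $z_i$ for which $c\alpha_i\in\N$. If $d>0$, these loops form the sphere $S^{2d-1}$ of the statement, and by \eqref{legendre} their common action lies in $(c_1,c_2)$. If $d=0$, there are no critical points in the window, and $\scrX(G_\varepsilon)$ is contractible by the Palais--Smale condition.

\textbf{Step 2: The negative bundle.} Let $d>0$. The Hessian of $\cA_{G_\varepsilon}$ at $v\in S^{2d-1}$ is the form
\[
B_\kappa(\xi):=2\fa(\xi)-2t\int_0^1Q_\varepsilon(\xi)\,d\tau+\kappa\int_0^1\big(dQ_\varepsilon(v)\xi\big)^2d\tau
\]
with $\kappa=f_\varepsilon''(s)>0$. We let $\kappa$ vary in $[0,f_\varepsilon''(s)]$, and take $N$ so large that all these forms can be reduced to $E_N$. Elements of the kernel of $B_\kappa$ are the periodic solutions of
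\[
\dot\xi=tX_{Q_\varepsilon}(\xi)-\kappa\lambda X_{Q_\varepsilon}(v),\qquad\lambda:=dQ_\varepsilon(v)\xi.
\]
Along a solution $\lambda$ is constant. If $\phi^\tau$ is the flow of $Q_\varepsilon$, then $\xi(\tau)=\phi^{t\tau}\xi(0)-\kappa\lambda\tau X_{Q_\varepsilon}(v(\tau))$, and periodicity means that
\[
(\phi^t-\id)\xi(0)=\kappa\lambda X_{Q_\varepsilon}(v(0)).
\]
The right-hand side lies in $\C^d$, while the left-hand side has no component in $\C^d$. So both vanish. Since $t\beta_j\notin\Z$, the fixed space of $\phi^t$ is exactly $\C^d$. For $\kappa>0$ the kernel is therefore $T_vS^{2d-1}$, and the critical sphere is non-degenerate.

In particular the index of the reduced form is constant for $\kappa>0$. It is at least the index at $\kappa=0$ by continuity, and at most that index because $B_\kappa\ge B_0$. The negative eigenspaces thus form an equivariant vector bundle over $S^{2d-1}\times[0,f_\varepsilon''(s)]$. The form $B_0$ does not depend on $v$, and only couples the modes $\ell$ and $-\ell$. Hence the negative bundle of the critical sphere is isomorphic to $S^{2d-1}\times V$, where $V$ is the negative space of $B_0|_{E_N}$. By equivariant Morse--Bott theory \cite{Was}, $\scrX(G_\varepsilon)$ is equivalent to the Thom space of this bundle, which is $S^{2d-1}_+\wedge S^V$.

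\textbf{Step 3: The representation $V$.} The form $\frac12B_0$ splits according to the coordinates of $\C^n$. For $z_i$ it is $\sum_\ell(\ell-c\alpha_i)|\xi_\ell|^2$. For $w_j$ it is $\sum_\ell(\ell+t\beta_j)|\xi_\ell|^2$, and for small $\varepsilon$ a coefficient is negative precisely when $-\ell\ge c\beta_j$. For $(q_j,p_j)$ the form is non-degenerate, and the equivariant involution exchanging $q_j$ and $p_j$ reverses its sign. Its positive and negative spaces are therefore isomorphic, and their sum is $\bigoplus_{|\ell|\le N}L_\ell$. This gives the three summands of \eqref{V}.
\end{proof}

\section{Invariance}\label{sec:inv}

The aim of this section is to compare the spaces of Proposition \ref{prop:compute} for two symplectomorphic hyperboloids. Since only compactly supported Hamiltonians are involved, the behavior of the symplectomorphism near the boundary and at infinity plays no role.

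\begin{proposition}\label{prop:retract}
Suppose that $W(\alpha;\beta)\cong W(\alpha';\beta')$. Let $c>0$, and let $\eta$ be as in Proposition \ref{prop:compute} for both $\alpha$ and $\alpha'$. There are arbitrarily small $\varepsilon,\delta>0$ such that, for all large $N$, there are pointed equivariant maps
\[
\scrX(G_\varepsilon)\longrightarrow\scrX(G_\delta')\longrightarrow\scrX(G_\varepsilon)
\]
whose composition is equivariantly homotopic to the identity.
\end{proposition}

\begin{proof}
Let $\varphi\colon W(\alpha;\beta)\to W(\alpha';\beta')$ be a symplectomorphism. Given a small $\varepsilon$, choose first $\delta$ and then $\varepsilon'<\varepsilon$ so small that
\[
G_\varepsilon\le G_\delta'\circ\varphi\le G_{\varepsilon'},
\]
where the middle function is extended by zero. By Proposition \ref{prop:compute}, Lemma \ref{lem:deform} applies to the monotone family joining $G_\varepsilon$ to $G_{\varepsilon'}$. So the composition
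\[
\scrX(G_{\varepsilon'})\to\scrX(G_\delta'\circ\varphi)\to\scrX(G_\varepsilon)
\]
is an equivariant homotopy equivalence. By extension after restriction, there is a compactly supported Hamiltonian isotopy $\psi_s$ with $\psi_1=\varphi$ on $\varphi^{-1}(\operatorname{supp}G_\delta')$. Then $G_\delta'\circ\varphi=G_\delta'\circ\psi_1$. The critical values of $\cA_{G_\delta'\circ\psi_s}$ do not depend on $s$, so Lemma \ref{lem:deform} identifies $\scrX(G_\delta'\circ\varphi)$ with $\scrX(G_\delta')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) is contained in Proposition \ref{prop:normal}. Suppose that $W_Q\cong W_{Q'}$, and let $c\in\cT_\alpha$. The reduced homology of $S^{2d-1}_+\wedge S^V$ is $\Z$ in the degrees $\dim V$ and $\dim V+2d-1$, and zero otherwise. By Proposition \ref{prop:retract} it is a direct summand of the reduced homology of $\scrX(G_\delta')$. Hence
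\[
d_\alpha(c)=d_{\alpha'}(c),\qquad\dim V=\dim V'.
\]
By symmetry, $d_\alpha=d_{\alpha'}$ on $(0,\infty)$. The smallest $c$ with $d_\alpha(c)>0$ is $1/\max\alpha_i$, and $d_\alpha(c)$ is the multiplicity of this frequency. Removing it and continuing inductively, we obtain $\alpha=\alpha'$. The first summands of $V$ and $V'$ in \eqref{V} now coincide, and the other two summands of $V$ have total dimension $(n-k)(2N+1)-\nu_\beta(c)$. This proves (2).

If $k=0$, then $C(\alpha;\beta)$ is empty, and $W_Q\cong\R^{2n}$ by Proposition \ref{prop:normal}. The converse follows from (2), applied to any $Q'$ with $k'=0$.
\end{proof}

\section{Classification}\label{sec:class}

In this last section we extract the negative frequencies from the invariants. We first determine how much information the function $\nu_\beta$ contains.

\begin{lemma}\label{lem:arith}
Suppose that $\nu_\beta=\nu_{\beta'}$ on $\N$. For $x\in\R/\Z$ let
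\[
\Delta(x):=\#\{j\ |\ \beta_j\equiv x\}-\#\{j\ |\ \beta_j'\equiv x\}.
\]
Then $\sum\beta_j=\sum\beta_j'$ and $\Delta(x)=\Delta(-x)$. Moreover, for each $r\in\N$ the two lists have the same number of entries of order $r$ in $\R/\Z$.
\end{lemma}

\begin{proof}
The first claim follows from $\nu_\beta(m)/2m\to\sum\beta_j$. Let $B(x):=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $B(x):=0$ for $x\in\Z$. Then $2\lceil x\rceil-1-2x=-2B(x)-\mathbf 1_\Z(x)$, so
\[
\sum_x\Delta(x)\big(2B(mx)+\mathbf 1_\Z(mx)\big)=0\qquad\text{for all }m\in\N.
\]
By Dirichlet's approximation theorem there are $m_i\in\N$ with $m_ix\to-mx$ in $\R/\Z$ for all $x$ in the finite support of $\Delta$. For rational $x$ this sequence is eventually constant, and for irrational $x$ its limit is a point of continuity of $B$ and $\mathbf 1_\Z$. So the identity also holds with $-m$ in place of $m$. As $B$ is odd and $\mathbf 1_\Z$ is even, we obtain
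\[
\sum_{mx=0}\Delta(x)=0,\qquad\sum_x\Delta(x)B(mx)=0\qquad\text{for all }m\in\N.
\]
The first equation gives the claim about orders, by induction on $r$. To the second we apply Davenport's theorem \cite{Dav}: if $\boldsymbol\mu$ is the M\"obius function, then
\[
\sum_{m=1}^\infty\frac{\boldsymbol\mu(m)}mB(mx)=-\frac1\pi\sin2\pi x\qquad\text{for every }x\in\R.
\]
It yields $\sum_x\Delta(x)\sin(2\pi jx)=0$ for all $j\in\N$. Thus all Fourier coefficients of the finitely supported measure $\Delta(x)-\Delta(-x)$ vanish.
\end{proof}

The function $\nu_\beta$ cannot distinguish two pairs $\{x,-x\}$ of the same finite order. For these we use the group action. Recall that for a pointed equivariant self-map $h$ of a representation sphere of a finite group, there is a virtual finite set $Y$ with an action of this group, that is, an element of the Burnside ring, such that $\deg h^\Gamma=|Y^\Gamma|$ for every subgroup $\Gamma$; see \cite[Ch.~II]{tD}. Here the superscript denotes the restriction to the fixed points of $\Gamma$.

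\begin{lemma}\label{lem:degree}
Let $r\ge3$, and let $h$ be a pointed $\Z_r$-equivariant self-map of a representation sphere. If $\deg h^\Gamma=\pm1$ for every non-trivial subgroup $\Gamma$, then $\deg h\equiv\pm1\pmod r$.
\end{lemma}

\begin{proof}
Let $Y$ be as above. We may multiply $Y$ by $-1$ and, if $r$ is even, by $1-[\Z_r/\Z_{r/2}]$, since this only changes the signs of the numbers $|Y^\Gamma|$. In this way we arrange that $|Y^\Gamma|=1$ for the subgroups of index at most two. Write $Y-1=\sum_\Gamma n_\Gamma[\Z_r/\Gamma]$. If $\Gamma$ is maximal among the subgroups with $n_\Gamma\ne0$, then $|Y^\Gamma|-1=n_\Gamma[\Z_r:\Gamma]\ne0$. So $\Gamma$ has index at least three, whence $|Y^\Gamma|\ne\pm1$, and $\Gamma$ is trivial. Thus $Y-1$ is a multiple of the free orbit, and $|Y|\equiv1\pmod r$.
\end{proof}

\begin{proposition}\label{prop:rational}
Suppose that $W(1;\beta)\cong W(1;\beta')$, and that $[\beta]$ satisfies the proviso of Theorem \ref{thm:main}(b). Then $[\beta]=[\beta']$.
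\end{proposition}

\begin{proof}
Reduce both lists modulo $1$, and remove from each as many pairs $\{x,-x\}$ with $x\ne-x$ as possible. By Theorem \ref{thm:general} and Lemma \ref{lem:arith}, the remaining lists coincide, and for each finite $r\ge3$ the same number of pairs of order $r$ has been removed from both. By assumption this number is at most one. Suppose that $[\beta]\ne[\beta']$, and let $r$ be the smallest order for which the removed pairs $\{\pm a/r\}$ and $\{\pm a'/r\}$ differ. Then $a$ and $a'$ are prime to $r$, and $a\not\equiv\pm a'\pmod r$.

Apply Propositions \ref{prop:compute} and \ref{prop:retract} with $c=r$ and with $N$ divisible by $r$. We obtain an equivariant map $S^1_+\wedge S^V\to S^1_+\wedge S^{V'}$ with an equivariant left homotopy inverse. The subgroup $\Z_r$ acts trivially on the circles. For $\Gamma\subseteq\Z_r$, the fixed set $S^1_+\wedge S^{V^\Gamma}$ has reduced homology $\Z$ in the degrees $\dim V^\Gamma$ and $\dim V^\Gamma+1$ only, and likewise for $V'$. Hence $\dim V^\Gamma=\dim(V')^\Gamma$, and the map induces an isomorphism on the homology of the fixed sets. Composing with the inclusion of a fiber and with the projection, we get a $\Z_r$-equivariant map
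\[
f\colon S^V\to S^{V'},\qquad\deg f^\Gamma=\pm1\quad\text{for all }\Gamma\subseteq\Z_r.
\]

Next we compute $V-V'$ in the real representation ring of $\Z_r$, at first modulo the subgroup generated by $\R$ and $\mathscr R:=L_1\oplus\dots\oplus L_r$. The first summand of \eqref{V} is the same for $V$ and $V'$, and the third is congruent to zero. A frequency $\beta_j$ with fractional part $x\in[0,1)$ contributes $-\sum_{0\le\ell<rx}L_\ell$. Since $L_\ell$ is isomorphic to $L_{r-\ell}$, a pair with fractional parts $x$ and $1-x$ contributes
\[
-\sum_{0\le\ell<rx}L_\ell-\sum_{rx<\ell\le r}L_\ell\equiv\begin{cases}L_{rx},&rx\in\Z,\\0,&rx\notin\Z.\end{cases}
\]
By the minimality of $r$ it follows that $V-V'=L_a-L_{a'}+m_1\R+m_2\mathscr R$ for some integers $m_1,m_2$. Comparing the dimensions, and the dimensions of the $\Z_r$-fixed parts, gives $m_1+2rm_2=0=m_1+2m_2$. So $m_1=m_2=0$, and $V\oplus L_{a'}$ is isomorphic to $V'\oplus L_a$.

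Choose $e\in\N$ with $ea'\equiv a\pmod r$. The map $g\colon S^{L_{a'}}\to S^{L_a}$, $\xi\mapsto\xi^e$, is equivariant and has degree $e$. Non-trivial subgroups fix only $0$ and $\infty$ in these two spheres. Thus $f\wedge g$, regarded as a self-map of $S^{V\oplus L_{a'}}$, has degree $\pm e$ and satisfies the hypothesis of Lemma \ref{lem:degree}. We conclude that $e\equiv\pm1$, that is, $a\equiv\pm a'\pmod r$. This is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:general}(1) we may assume that both forms are of the type \eqref{normal}. If $W_Q\cong W_{Q'}$, then by Theorem \ref{thm:general}(2), Lemma \ref{lem:arith} applies to $\beta/\alpha_i$ and $\beta'/\alpha_i$ for every $i$. In particular $\sum\beta_j=\sum\beta_j'$.

\textbf{Part (a).} Only necessity needs proof. If $l=0$, or if $k\ge n-1$ and hence $l,l'\le1$, then the equality of the sums already gives $\beta=\beta'$. Let now $k\ge2$ and both forms be non-resonant. By symmetry we may assume that $l'\le l$. For $i=1,2$ the $2l$ classes $\pm\beta_j$ are distinct modulo $\alpha_i$. Since $\Delta$ is even, the class of each $\beta_j$ occurs in $\beta'$. So $l'=l$, and the two lists agree modulo $\alpha_1$ as well as modulo $\alpha_2$. Every $\beta_j'$ can thus be written as
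\[
\beta_j'=\beta_{j_1}+m_1\alpha_1=\beta_{j_2}+m_2\alpha_2,\qquad m_1,m_2\in\Z,
\]
where $j\mapsto j_1$ is a permutation. Linear independence forces $m_1=0$, so $\beta'=\beta$.

\textbf{Part (b).} Dividing both forms by $\alpha_1$ dilates both domains by the same factor, so we may assume that $\alpha_1=1$. The necessity of $[\beta]=[\beta']$ is Proposition \ref{prop:rational}. For sufficiency, note that the operations of Lemma \ref{lem:swap} and Proposition \ref{prop:pair} preserve $\sum\beta_j$ and $[\beta]$.

If $[\beta]$ is non-empty, then the second assertion of Proposition \ref{prop:pair} removes the irrational pairs from both lists, one at a time. The resulting lists agree modulo $1$ and have the same sum. They are therefore related by the operations of Lemma \ref{lem:swap}: one repeatedly moves a unit from an entry that is too large to an entry that is too small.

If $[\beta]$ is empty, then either both lists are empty, or each of them can be reduced in the same way to a single irrational pair. The two pairs have the same sum, and the first assertion of Proposition \ref{prop:pair} applies.
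\end{proof}

It remains to identify the tentacular hyperboloids. Axiom (h1) of \cite{PVW} for $H=Q-1$ provides a Liouville vector field $X$ on $\R^{2n}$ and constants $c,c'>0$ with
\begin{equation}\label{h1}
dQ(X)(x)\ge c|x|^2-c'\qquad\text{for all }x\in\R^{2n}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:tent}]
Let $v$ be a non-zero periodic orbit of $X_Q$, of period $T>0$. The integral $\int_0^TdQ(X)(v)\,d\tau=\int_v\iota_X\omega$ is the same for all Liouville vector fields $X$, and for the radial one it equals $TQ(v)$. Applying \eqref{h1} to large multiples of $v$, we find that $Q(v)>0$.

The $(q_1,p_m)$-plane of a block \eqref{block} consists of periodic points. On this plane the block vanishes if $m\ge2$, and has the sign $\gamma$ if $m=1$. Hence all blocks have $m=1$ and $\gamma=1$. In other words, $Q$ is the sum of $\sum_i\alpha_i|z_i|^2$ and a hyperbolic form, and $l=0$. By parts (1) and (2) of Theorem \ref{thm:general}, two such forms define symplectomorphic hyperboloids if and only if $\alpha=\alpha'$.
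\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H. Amann and E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa \textbf{7} (1980), 539--603.

\bibitem{Bro} M. Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{Bus} J. Bustillo, \emph{Middle dimensional symplectic rigidity and its effect on Hamiltonian PDEs}, arXiv:1705.06601.

\bibitem{Che} Yu. V. Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. \textbf{223} (1996), 547--559.

\bibitem{CEP} K. Cieliebak, Y. Eliashberg and L. Polterovich, \emph{Contact orderability up to conjugation}, arXiv:1709.09358.

\bibitem{CFHW} K. Cieliebak, A. Floer, H. Hofer and K. Wysocki, \emph{Applications of symplectic homology II: Stability of the action spectrum}, Math. Z. \textbf{223} (1996), 27--45.

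\bibitem{Dav} H. Davenport, \emph{On some infinite series involving arithmetical functions (II)}, Quart. J. Math. \textbf{8} (1937), 313--320.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{EkH} I. Ekeland and H. Hofer, \emph{Symplectic topology and Hamiltonian dynamics}, Math. Z. \textbf{200} (1989), 355--378.

\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 135--162.

\bibitem{EH} Y. Eliashberg and H. Hofer, \emph{Unseen symplectic boundaries}, in: Manifolds and Geometry (Pisa, 1993), Cambridge Univ. Press, 1996.

\bibitem{FMW} A. Fauck, W. J. Merry and J. Wi\'sniewska, \emph{Computing the Rabinowitz Floer homology of tentacular hyperboloids}, arXiv:2006.16839.

\bibitem{FHW} A. Floer, H. Hofer and K. Wysocki, \emph{Applications of symplectic homology I}, Math. Z. \textbf{217} (1994), 577--606.

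\bibitem{FSZ} M. Fraser, S. Sandon and B. Zhang, \emph{Contact non-squeezing at large scale via generating functions}, arXiv:2310.11993.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{Hor} L. H\"ormander, \emph{Symplectic classification of quadratic forms, and general Mehler formulas}, Math. Z. \textbf{219} (1995), 413--449.

\bibitem{Hut} M. Hutchings, \emph{Zeta functions of dynamically tame Liouville domains}, arXiv:2402.07003.

\bibitem{MT} D. McDuff and L. Traynor, \emph{The $4$-dimensional symplectic camel and related results}, in: Symplectic Geometry, London Math. Soc. Lecture Note Ser. \textbf{192}, Cambridge Univ. Press, 1993.

\bibitem{Ops} E. Opshtein, \emph{Symplectic Camel theorems and $C^0$-rigidity of coisotropic submanifolds}, arXiv:2209.14794.

\bibitem{PVW} F. Pasquotto, R. Vandervorst and J. Wi\'sniewska, \emph{Rabinowitz Floer homology for tentacular Hamiltonians}, arXiv:1810.05432.

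\bibitem{Tra} L. Traynor, \emph{Symplectic homology via generating functions}, Geom. Funct. Anal. \textbf{4} (1994), 718--748.

\bibitem{Was} A. G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}
\end{document}
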